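\documentclass{article}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dive}{{\rm div}\,}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rey}{{\rm Re}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cB}{{\cal B}}
\newcommand{\qed}{\hfill $\Box$ \medskip}

\title{Leray's problem for a shear thinning flow \\ in channels and pipes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper is about the way a viscous flow recovers from a disturbance in a long duct. Far from a junction, a bend or a contraction, the velocity is expected to settle on the Poiseuille profile. This expectation lies behind the inflow and outflow conditions used in simulations of piping systems and blood vessels. It also lies behind the notion of {\em entrance length}, the distance after which the flow can be regarded as fully developed.

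\medskip
The corresponding mathematical question is known as {\em Leray's problem}. It is set in a connected Lipschitz domain $\Omega\subset\R^d$, $d=2$ or $3$, made of a bounded part and of finitely many disjoint outlets $O_j$.
\begin{itemize}
\item In suitable orthonormal coordinates $x=(x_1,y)$, one has $O_j=(0,+\infty)\times\omega_j$. The section $\omega_j\subset\R^{d-1}$ is a smooth bounded domain, and the lateral boundary of $O_j$ is part of $\pa\Omega$.
\item For $R\ge1$, removing the portions $\{x_1\ge R\}$ of the outlets leaves a bounded Lipschitz domain $\Omega^R$.
\item A flux $\Phi_j\neq0$ is prescribed through each outlet, with $\sum_j\Phi_j=0$.
\end{itemize}
One looks for a steady flow that tends in each $O_j$ to the Poiseuille flow $P_j$ of flux $\Phi_j$. For Newtonian fluids and small fluxes, the problem was solved by Amick \cite{Amick}, and the convergence is exponential: see \cite{HW,LS} and \cite[Chapter XIII]{Galdi}.

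\medskip
Many liquids that run through ducts, such as blood and polymer melts, are shear thinning. We describe them by the power-law model
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&-\dive S(Du)+\Rey\,u\cdot\na u+\na\pi=0,\quad \dive u=0\quad\mbox{in }\Omega,\\
&u|_{\pa\Omega}=0,\qquad u-P_j\to0\ \mbox{ as $x_1\to+\infty$ in $O_j$},
\end{aligned}
\right.
\end{equation}
where $Du$ is the symmetric gradient and
$$S(A)=|A|^{p-2}A,\qquad 1<p<2.$$
A fluid of density $\varrho$ and consistency $\nu$, with fluxes $\lambda\Phi_j$, is brought to this form by setting $\Rey=\varrho\lambda^{3-p}/\nu$. Small Reynolds number thus means small flux. The shear thickening case $p>2$ was studied by Maru\v{s}i\'c-Paloka \cite{MP}, and by Dias and Santos \cite{DiasSantos}. For $p<2$, the solvability of \eqref{NS} and the rate of convergence have remained open, as far as we know, even for small flux. We shall prove that, for small $\Rey$:
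\begin{itemize}
\item the problem is solvable for all $\frac{2d}{d+2}<p<2$, which is the whole range in which the convective term is compact in the energy space;
\item the convergence is exponential for $p>\frac32$, in dimensions two and three, whatever the sections;
\item {\em exponential convergence fails for $p\le\frac32$}. In plane channels, the energy beyond the abscissa $t$ decays like $\exp(-ct^{2/3})$ if $p=\frac32$, and like $t^{-\frac{6p-5}{3-2p}}$ if $p<\frac32$. These rates are upper bounds in general, and they are attained in a weak contraction.
\end{itemize}
In the last item we assume $p>\frac65$ when $\Rey>0$. As in Amick's theorem, large fluxes are not covered.

\medskip
Our starting point is the work of G\'erard-Varet and Wr\'oblewska-Kami\'nska \cite{GVWK} on power-law flows over rough walls. They study perturbations $w$ of a constant shear $A\neq0$. They observe that the energy is quadratic where $Dw$ is small, and of order $p$ where it is large. From the quadratic behavior they deduce a Saint-Venant estimate, the pressure being removed thanks to a zero flux condition. We follow this scheme with the Poiseuille shear in place of $A$. There are two obstacles. First, \cite{GVWK} uses a gradient bound from two-dimensional regularity theory, which is not available here. We replace it by a splitting of the cut-off errors. Second, the Poiseuille shear vanishes somewhere in the section, and the viscosity is infinite there. For $p\le\frac32$, the axis of a channel then behaves like a stiff fibre, which carries a disturbance over long distances. This is the subject of section \ref{sec3}.

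\medskip
We close with a few related references. The weighted form of the energy that we use is the shifted $N$-function of Diening and Ettwein \cite{DE}. In bounded domains, existence for $p>\frac{2d}{d+2}$ is due to Frehse, M\'alek and Steinhauer \cite{FMS}, see also \cite{DMS}, and we borrow their compactness argument. The integrability of the Poiseuille viscosity in a general section comes from Damascelli and Sciunzi \cite{DS}. Saint-Venant estimates were recently applied to Liouville theorems for non-Newtonian flows in a slab \cite{HanLi}. For the Newtonian problem with large flux, we refer to \cite{GGKRS} and its bibliography. Entrance lengths of power-law fluids are computed numerically in \cite{PR}.

\section{Existence and convergence to the Poiseuille flows}

We drop the index $j$ when working in a single outlet. The Poiseuille flow is $P=U(y)e_1$, where, for a constant $G$,
$$-{\rm div}_y\,\sigma=G\ \mbox{ in }\omega,\qquad\sigma:=2^{-p/2}|\na U|^{p-2}\na U,\qquad U|_{\pa\omega}=0,\qquad\int_\omega U=\Phi .$$
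It solves the equations of \eqref{NS} in the outlet, and $U\in C^1(\overline\omega)$ by \cite{Lieberman}. If $d=2$ and $\omega=(-h,h)$,
\begin{equation}\label{Poiseuille}
U(y)=\frac{\Phi U_0}{h}\Big(1-\Big|\frac yh\Big|^{p'}\Big),\qquad U_0=\frac{p'+1}{2p'},\qquad p'=\frac p{p-1}.
\end{equation}
For $a,s\ge0$, let $\phi_a(s):=(a+s)^{p-2}s^2$. The elementary properties of $\phi_a$, collected in Lemma \ref{lemphi}, will be used freely. In an outlet, we set
$$w:=u-P,\qquad a(y):=|DP|,\qquad\Sigma:=S(Du)-S(DP),\qquad E(t):=\int_{\{x_1>t\}}\phi_a(|Dw|).$$
We write $f\lesssim g$ for $f\le Cg$, and $f\simeq g$ if also $g\lesssim f$. The Bogovskii operator is denoted by $\cB$, see the appendix.

\medskip
A {\em finite energy solution} of \eqref{NS} is a divergence-free $u\in W^{1,p}_{loc}(\overline\Omega)$, zero on $\pa\Omega$, such that $E(0)<\infty$ in each outlet and
\begin{equation}\label{weak}
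\int_\Omega S(Du):D\varphi=\Rey\int_\Omega u\otimes u:\na\varphi\quad\mbox{for all divergence-free }\varphi\in C_c^\infty(\Omega).
\end{equation}
By Lemma \ref{lemKorn},
\begin{equation}\label{local}
\|w\|^2_{W^{1,p}((t,t+1)\times\omega)}\lesssim E(t)-E(t+1)\qquad\mbox{when }E(t)\le1 .
\end{equation}
Hence $u$ converges to $P$, and $w$ has zero flux.

When $p$ is small, $u$ is not an admissible test function, and we need a local energy inequality. Assume that $\Rey=0$, and set $r=p$, or that $\Rey>0$ and $p>\frac{3d}{d+3}$, and set $r=3$. In the second case $W^{1,p}$ embeds compactly in $L^3$ on bounded domains. Let $\chi=\chi(x_1)$ be smooth, with values in $[0,1]$, zero near $x_1=0$. A {\em corrector} for $\chi$ is a field $v\in W_0^{1,r}((0,T)\times\omega)$, for some $T$, such that $\dive v=\chi'w_1$. We put
$$H:=Dv-\tfrac12\chi'\,(w\otimes e_1+e_1\otimes w),\qquad\mbox{so that}\quad D(\chi w-v)=\chi Dw-H .$$
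The solution is called {\em suitable} if in each outlet, for all compactly supported $\chi$ and all correctors $v$,
\begin{equation}\label{LEI}
\int\chi\,\Sigma:Dw\le\int\Sigma:H+\Rey\int\Big(\tfrac12\chi'u_1|w|^2-\chi\,w_1\,w\cdot\na U-(u\otimes u-P\otimes P):\na v\Big).
\end{equation}
This is what one obtains formally by testing the equation on $w$ with $\chi w-v$. By \eqref{weak}, the right-hand side does not depend on the choice of the corrector. If $\Rey=0$, the test is legitimate, and every finite energy solution is suitable.

Finally, we fix a {\em flux carrier}: a Lipschitz divergence-free field $V$, zero on $\pa\Omega$, equal to $P_j$ in $O_j\cap\{x_1\ge R\}$ for some $R\ge1$. Such a field is built in the appendix. We set $\cE(z):=\int_\Omega\phi_{|DV|}(|Dz|)$. The two results of this section are as follows.

\begin{Theorem}{\bf (Well-posedness)}\label{thWP}

\smallskip\noindent
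Let $d\in\{2,3\}$ and $\frac{2d}{d+2}<p<2$. There are $\Rey_0,K>0$ such that, for $0\le\Rey\le\Rey_0$, problem \eqref{NS} has a finite energy solution with $\cE(u-V)\le K$. It is suitable if $p>\frac{3d}{d+3}$.

\smallskip\noindent
If $p\ge\frac{3d}{d+2}$, it is the only solution with $\cE(u-V)\le K$. If $\Rey=0$, it is the only finite energy solution.
\end{Theorem}

\begin{Theorem}{\bf (Rate of convergence)}\label{thrate}

\smallskip\noindent
For each outlet there is $\Rey_1>0$, depending only on $p,\omega,\Phi$, with the following property. If $\Rey\le\Rey_1$ and $u$ is a suitable solution, there are $C,\delta>0$ such that for all $t\ge1$
$$E(t)\le C\left\{
\begin{array}{ll}
e^{-\delta t}&\mbox{if }d\in\{2,3\},\ \frac32<p<2,\\[2pt]
e^{-\delta t^{2/3}}&\mbox{if }d=2,\ p=\frac32,\\[2pt]
t^{-\gamma},\quad\gamma:=\frac{6p-5}{3-2p},\quad&\mbox{if }d=2,\ 1<p<\frac32 .
\end{array}\right.$$
\end{Theorem}

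\subsection{Well-posedness}

\subsubsection*{A priori estimates}
Let $N>R+1$, and let $X_N$ be the space of divergence-free fields of $H^1_0(\Omega^N)$, extended by zero. We look for $u=V+z$, $z\in X_N$, such that
\begin{equation}\label{approx}
\frac1N\int\na z:\na\varphi+\int S(Du):D\varphi+\Rey\int(u\cdot\na u)\cdot\varphi=0\qquad\forall\varphi\in X_N .
\end{equation}
For $\varphi=z$, the left-hand side is
\begin{equation}\label{Q}
Q(z):=\frac1N\int|\na z|^2+\int\big(S(Du)-S(DV)\big):Dz+\int S(DV):Dz+\Rey\int(u\cdot\na V)\cdot z .
\end{equation}
The second term is at least $c\,\cE$, where $\cE=\cE(z)$. We cut $\Omega$ into {\em cells} $Z$, namely $\Omega^1$ and the sets $(n,n+1)\times\omega_j$, $n\ge1$. Lemma \ref{lemKorn} and the embedding of $W^{1,p}$ in $L^2$ give
\begin{equation}\label{cells}
\|z\|_{L^2(\Omega)}^2\lesssim\sum_Z\|z\|^2_{W^{1,p}(Z)}\lesssim\cE+\cE^{2/p}.
\end{equation}
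The third term of \eqref{Q} only depends on $z$ in $\Omega^{R+1}$. Indeed, write $z=(z_1,z')$ in an outlet, and let $\eta(x_1)$ rise from $0$ to $1$ on $(R,R+1)$. As $z$ has zero flux,
$$\int\eta\,S(DP):Dz=\int\eta\,\sigma\cdot(\na_yz_1+\pa_1z')=G\int\eta z_1-\int\eta'\sigma\cdot z'=-\int\eta'\sigma\cdot z'.$$
In the last term of \eqref{Q}, $u\cdot\na V=V\cdot\na V+z\cdot\na V$, and $V\cdot\na V$ vanishes outside $\Omega^R$. Hence, for $\Rey\le1$,
\begin{equation}\label{apriori}
Q(z)\ge\frac1N\|\na z\|_{L^2}^2+c\,\cE-C(\cE^{1/2}+\cE^{1/p})-C\,\Rey\,(\cE+\cE^{2/p}),
\end{equation}
with constants independent of $N$. We choose first $K$ large, then $\Rey_0$ small, so that $Q(z)>0$ whenever $\cE(z)=K$ and $\Rey\le\Rey_0$.

\subsubsection*{Construction of the solution}
{\em Step 1: fixed $N$.} In a finite-dimensional subspace of $X_N$, the set $\{\cE<K\}$ is a bounded convex neighborhood of $0$, and $Q>0$ on its boundary. By degree theory, it contains a solution of the Galerkin version of \eqref{approx}. These solutions are bounded in $H^1$ by \eqref{apriori}. The first two terms of \eqref{approx} define a continuous monotone operator, and the last one is compact as $d\le3$. Minty's argument gives a solution $u_N=V+z_N$ of \eqref{approx}, with
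$$\cE(z_N)\le K,\qquad\frac1N\|\na z_N\|^2_{L^2}\le C .$$

\noindent
{\em Step 2: the limit $N\to\infty$.} By \eqref{cells}, a subsequence of $u_N$ converges to some $u$ weakly in $W^{1,p}_{loc}(\overline\Omega)$. Since $p>\frac{2d}{d+2}$, the tensor $\Rey\,u_N\otimes u_N-\frac1N\na z_N$ converges to $\Rey\,u\otimes u$ in $L^s_{loc}$ for some $s>1$. By Lemma \ref{lemcompact}, we may assume that $Du_N\to Du$ almost everywhere. Thus $S(Du_N)$ converges weakly to $S(Du)$ in $L^{p'}_{loc}(\overline\Omega)$, and \eqref{weak} holds. Fatou's lemma gives $\cE(u-V)\le K$, so that $u$ has finite energy.

\medskip\noindent
{\em Step 3: the energy inequality.} Let $\Rey>0$ and $p>\frac{3d}{d+3}$. Let $\chi$ have compact support, and set $w_N=u_N-P$. We take $v_N=\cB(\chi'w_{N,1})$ on a bounded cylinder that contains the support of $\chi$. Since $w_N\to w$ in $L^3$ on bounded sets, $v_N$ converges in $W^{1,3}_0$ to a corrector $v$. We test \eqref{approx} with $\chi w_N-v_N$, and subtract the equation on $P$. This gives \eqref{LEI} for $u_N$, as an equality, with the additional term
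$$\frac1N\int\na z_N:\na(\chi w_N-v_N)\ \ge\ \frac1N\int\chi|\na z_N|^2-\frac CN\|\na z_N\|_{L^2}\ \ge\ -\frac{C}{\sqrt N}$$
on the left-hand side. The right-hand side converges. We conclude by Fatou's lemma, as $\Sigma:Dw\ge0$.

\subsubsection*{Uniqueness}
Let $u,\tilde u$ be two solutions and $f=u-\tilde u$. Assume that $\Rey=0$, or that $p\ge\frac{3d}{d+2}$, in which case $W^{1,p}(Z)\subset L^{2p'}(Z)$. Then \eqref{weak} extends to divergence-free $\varphi\in W_0^{1,p}(\Omega^{n+1})$. We test the difference of the equations with $f$, cut off in the cells $(n,n+1)\times\omega_j$ and corrected there by $\cB$. The contribution of these cells goes to zero as $n\to\infty$, by \eqref{local}. We get
$$\int_\Omega\big(S(Du)-S(D\tilde u)\big):Df\le\Rey\int_\Omega|f|^2|\na u| .$$
If $\Rey=0$, this implies $f=0$. Otherwise, $u$ and $\tilde u$ are bounded in each $W^{1,p}(Z)$ in terms of $K$. By the H\"older and Korn inequalities,
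$$\|f\|^2_{W^{1,p}(Z)}\le C_K\int_Z(|Du|+|D\tilde u|)^{p-2}|Df|^2,\qquad\int_Z|f|^2|\na u|\le C_K\|f\|^2_{W^{1,p}(Z)} .$$
The sum $\sum_Z\|f\|^2_{W^{1,p}(Z)}$ is finite by \eqref{cells}, and it is at most $C_K\Rey$ times itself. It vanishes if $\Rey_0$ is small enough. Theorem \ref{thWP} is proved. \qed

\subsection{Saint-Venant estimate}

All our decay estimates come from the next lemma, with different choices of the corrector.

\begin{Lemma}\label{lemSV}
There is $\Rey_1\in(0,1]$ such that the following holds for any suitable solution with $\Rey\le\Rey_1$. Let $0\le t<t'$ with $E(t)\le1$. Let $\chi=0$ for $x_1\le t$, $\chi=1$ for $x_1\ge t'$, and $|\chi'|\le2$. Let $v$ be a corrector supported in $\{x_1\ge t\}$. Assume that, for some $X\ge0$,
\begin{equation}\label{cost}
\int\phi_a(|H|)+\Rey\int\big(|\na v|^2+|\na v|^3\big)\le C_*\big(E(t)-E(t')+X\big).
\end{equation}
Then $E(t')\le\theta E(t)+X$, where $\theta<1$ only depends on $C_*,p,\omega,\Phi$.
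\end{Lemma}
{\em Proof.} Inequality \eqref{LEI} remains valid for this $\chi$. To see it, cut $\chi$ off in $(n,n+1)$, and add to $v$ the corresponding Bogovskii corrector. The new terms go to zero as $n\to\infty$, by \eqref{local}.

The left-hand side of \eqref{LEI} is at least $cE(t')$. By \eqref{young}, $\int\Sigma:H\le\frac c4E(t)+C\int\phi_a(|H|)$. The convective integrand is bounded by $C(|w|^2+|w|^3+|\na v|^2+|\na v|^3)$. When $\Rey>0$, \eqref{local} gives $\int_{\{x_1>t\}}(|w|^2+|w|^3)\lesssim E(t)$. Hence, for $\Rey_1$ small enough,
$$E(t')\le\tfrac12E(t)+C'\big(E(t)-E(t')+X\big).$$
The lemma follows, with $\theta=(C'+\frac12)/(C'+1)$. \qed

\noindent
{\em Proof of Theorem \ref{thrate}.} As $E(t)\to0$, we may assume that $E(t)\le1/e$. We write $\Delta E=E(t)-E(t')$.

\begin{itemize}\item The case $p>\frac32$.\end{itemize}
We use the following result \cite[Theorem 1.1]{DS}. If $U\in C^1(\overline\omega)$ is the positive solution of $-\Delta_pU=1$ in a smooth bounded domain, with zero boundary values, then $|\na U|^{-(p-1)\beta}$ is integrable for all $\beta<1$. For $d=2$, this can be read on \eqref{Poiseuille}. As $2-p<p-1$, we obtain $a^{p-2}\in L^b(\omega)$ for some $b>1$. Since $\omega$ has dimension at most two, $H^1(\omega)\subset L^{2b'}(\omega)$. Applying H\"older's inequality in each section, we find
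\begin{equation}\label{hardy}
\int\phi_a(|f|)\le\int a^{p-2}|f|^2\lesssim\|f\|^2_{H^1}\qquad\forall f\in H^1_0(\R\times\omega).
\end{equation}

Take $t'=t+3$, and let $\chi$ rise from $0$ to $1$ inside $(t+1,t+2)$. Let ${\cal D}$ be a translate of a fixed smooth domain, with $(t+1,t+2)\times\omega\subset{\cal D}\subset(t,t+3)\times\omega$. The field $g=\chi'w$ belongs to $W^{1,p}_0({\cal D})$, and $g_1$ has zero mean. We choose $v=\cB g_1$ on ${\cal D}$. By \eqref{local}, the second term in \eqref{cost} is $\lesssim\Delta E$.

By Lemma \ref{lemsplit} and \eqref{local},
$$\na g=F^{(2)}+F^{(p)},\qquad\|F^{(2)}\|^2_{L^2}+\|F^{(p)}\|^p_{L^p}\lesssim\Delta E .$$
For $k\in\{2,p\}$, let $g^{(k)}\in W^{1,k}_0({\cal D})$ solve $\Delta g^{(k)}=\dive F^{(k)}$. By the $L^k$ theory of the Dirichlet problem, $g=g^{(2)}+g^{(p)}$ and $\|g^{(k)}\|^k_{W^{1,k}}\lesssim\Delta E$. Fix $\vartheta\in C_c^\infty({\cal D})$ with integral one. Then $v=v^{(2)}+v^{(p)}$, where $v^{(k)}=\cB\big(g^{(k)}_1-\vartheta\int g_1^{(k)}\big)\in W_0^{2,k}({\cal D})$. Consequently,
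$$H=H^{(2)}+H^{(p)},\qquad\|H^{(2)}\|^2_{H^1_0({\cal D})}+\|H^{(p)}\|^p_{L^p({\cal D})}\lesssim\Delta E .$$
We apply \eqref{hardy} to $H^{(2)}$, and the bound $\phi_a(s)\le s^p$ to $H^{(p)}$. This proves \eqref{cost} with $X=0$. Thus $E(t+3)\le\theta E(t)$, and the decay is exponential.

\begin{itemize}\item The case $d=2$, $p\le\frac32$.\end{itemize}
Now $\omega=(-h,h)$, $a\simeq|y|^{1/(p-1)}$, and $a^{p-2}$ is not integrable. We introduce the convex function
$$\Lambda(s):=\int_\omega\phi_{a(y)}(s)\,dy\simeq\int_0^h\min\big(y^{-\frac{2-p}{p-1}}s^2,\,s^p\big)\,dy,$$
and we set $q:=2p-1\in(1,2]$. Splitting the integral at $y\simeq s^{p-1}$ gives, for $s\le1/e$,
\begin{equation}\label{Lambda}
\Lambda(s)\simeq s^q\ \mbox{ if }p<\tfrac32,\qquad\Lambda(s)\simeq s^2|\ln s|\ \mbox{ if }p=\tfrac32 .
\end{equation}
A cut-off of unit length is therefore too expensive, and we use a long one. Let $L\ge2$ be an integer and $t'=t+L+2$. Let $\chi$ rise on $I=(t+1,t+L+1)$, with $|\chi'|+|\chi''|\lesssim1/L$ and $|\chi'|\le 2$. The stream function $\psi=\int_{-h}^yw_1$ vanishes on both walls, and $w=\na^\perp\psi:=(\pa_2\psi,-\pa_1\psi)$. We choose $v=\chi'\psi\,e_2$. Then
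$$|H|+|\na v|\lesssim L^{-1}(|w|+|\psi|)\,1_I(x_1),$$
and the second term in \eqref{cost} is $\lesssim\Delta E$.

We apply Lemma \ref{lemsplit} on each unit interval of $I$, and integrate $\pa_2w$ from a wall. It follows that
$$|w|+|\psi|\le f_2(x_1)+f_p(x_1)\ \mbox{ on }I\times\omega,\qquad\int_I\big(f_2^2+f_p^p\big)\lesssim\Delta E .$$
The contribution of $f_p$ to $\int\phi_a(|H|)$ is $\lesssim\Delta E$. For $f_2$, we use $\Lambda(s)\le\Lambda(s_0)(1+s^2/s_0^2)$ with $s_0^2=\eps L^{-3}$, where $\eps$ is any number in $[E(t),1/e]$. We get $\int_I\Lambda(f_2/L)\lesssim L\Lambda(s_0)$. By Lemma \ref{lemSV},
\begin{equation}\label{longSV}
E(t)\le\eps\quad\Longrightarrow\quad E(t+L+2)\le\theta\eps+CL\,\Lambda\big(\eps^{1/2}L^{-3/2}\big).
\end{equation}
Note that $\gamma=\frac{3q-2}{2-q}$. We take $L=\lceil L_0\,\eps^{-1/\gamma}\rceil$ if $p<\frac32$, and $L=\lceil L_0|\ln\eps|^{1/2}\rceil$ if $p=\frac32$. By \eqref{Lambda}, the last term in \eqref{longSV} is at most $CL_0^{1-3q/2}\eps$, respectively $CL_0^{-2}\ln (L_0)\,\eps$. For $L_0$ large, the right-hand side is then at most $\theta_1\eps$, with $\theta_1=\frac{1+\theta}2$. Iterating, we obtain $E(t_k)\le\theta_1^k$, where $t_k\lesssim\theta_1^{-k/\gamma}$, respectively $t_k\lesssim1+k^{3/2}$. As $E$ is nonincreasing, the theorem is proved. \qed

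\section{Lower bounds, entrance lengths}\label{sec3}

We now show that the last two rates of Theorem \ref{thrate} cannot be improved. In this section, $d=2$ and $1<p\le\frac32$, and $\Rey=0$ if $p\le\frac65$. A field is called {\em symmetric} if its first component is even in $y$ and its second one is odd.

We fix a smooth function $\beta$ with values in $[0,1]$, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,+\infty)$. For $0<m<1$, we consider the contraction
$$\Omega_m:=\{|y|<h(x_1)\},\qquad h:=1+m\beta,$$
crossed by a unit flux from left to right. We also fix $\rho\in C_c^\infty(0,2)$, nonnegative, even about $1$, with integral one. In an outlet, the defect of the velocity on the axis is measured by
\begin{equation}\label{defW}
W(t):=\int w_1(x_1,0)\,\rho(x_1-t)\,dx_1 .
\end{equation}

\begin{Theorem}{\bf (Failure of exponential convergence)}\label{thlower}

\smallskip\noindent
Let $m$ be small enough, and let $\Rey$ be small enough in terms of $m$. Then problem \eqref{NS} in $\Omega_m$ has a suitable solution such that, in at least one of the two outlets, for all large even integers $t$:
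\begin{itemize}
\item if $p<\frac32$, \ $E(t)\simeq t^{-\frac{6p-5}{3-2p}}$ \ and \ $|W(t)|\simeq t^{-\frac{2p-1}{3-2p}}$;
\item if $p=\frac32$, \ $-\ln E(t)\simeq-\ln|W(t)|\simeq t^{2/3}$.
\end{itemize}
The constants may depend on $m$. For $\Rey=0$, this is the unique finite energy solution.
\end{Theorem}

\subsection{The velocity on the axis}

Here and in the next paragraph, $\omega=(-h,h)$ with a constant $h\in[1,2]$, and $|\Phi|=1$. All constants, including $\Rey_1$, are uniform in $h$. For $0<s\le1/e$, we define a length and an energy by
$$\ell(s):=s^{-\frac{2-q}q}\ \mbox{ if }p<\tfrac32,\qquad\ell(s):=|\ln s|^{1/2}\ \mbox{ if }p=\tfrac32,\qquad M(s):=s^2\ell(s),$$
and $M(0)=0$. The function $\ell\ge1$ is decreasing and blows up at $0$, while $M$ is increasing. By \eqref{Lambda},
\begin{equation}\label{scale}
n\,\Lambda(s/n)\simeq\big(\ell(s)/n\big)^{q-1}M(s)\qquad\mbox{for }1\le n\le2\ell(s).
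\end{equation}
The weight $a^{p-2}$ is too singular for \eqref{hardy} to hold. The next lemma shows that, for symmetric fields, $W$ is the only obstruction to a Poincar\'e inequality.

\begin{Lemma}\label{lemaxis}
Let $I=(t,t+2)$, and let $w\in W^{1,p}(I\times\omega)$ be any symmetric field. Set $\psi=\int_0^yw_1$, and define $W=W(t)$ by \eqref{defW}. Then
$$\int_{I\times\omega}\phi_a\big(|w-We_1|+|\psi-Wy|\big)\lesssim\int_{I\times\omega}\phi_a(|Dw|).$$
\end{Lemma}
{\em Proof.} It is enough to consider $y>0$. Set
$$\mu(y)=\int_I|Dw(x_1,y)|\,dx_1,\qquad g(y)=\int_Iw_1(x_1,y)\,\rho(x_1-t)\,dx_1 .$$
Since $w_2(x_1,0)=0$, we have $|w_2(x_1,y)|\le\int_0^y|Dw(x_1,y')|\,dy'$. Integrating $\pa_1w_1$ gives $|w_1-g(y)|\le\mu(y)$. Next, $\pa_2w_1=2D_{12}w-\pa_1w_2$, so that
$$g'(y)=\int_I\big(2D_{12}w\ \rho(x_1-t)+w_2\,\rho'(x_1-t)\big)\,dx_1 .$$
As $g(0)=W$, we get $|g(y)-W|\lesssim\int_0^y\mu$. Altogether,
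$$|w-We_1|+|\psi-Wy|\lesssim\mu(y)+\int_0^y\mu(y')\,dy'+\int_0^y|Dw(x_1,y')|\,dy' .$$
The right-hand side only involves points with $0\le y'\le y$, at which $\phi_{a(y)}\le\phi_{a(y')}$. We conclude by Jensen's inequality. \qed

We apply the lemma at $t$ and at $t+1$, and compare on $(t+1,t+2)\times\omega$. This gives
\begin{equation}\label{step}
\Lambda\big(|W(t+1)-W(t)|\big)\lesssim\int_{(t,t+3)\times\omega}\phi_a(|Dw|).
\end{equation}
From now on, $u$ is a symmetric suitable solution, $\Rey\le\Rey_1$, and $w=u-P$. Summing \eqref{step} and using the convexity of $\Lambda$, we find
\begin{equation}\label{drift}
n\,\Lambda\Big(\frac{|W(t+n)-W(t)|}n\Big)\lesssim E(t),\qquad n=1,2,\dots
\end{equation}
Moreover, by \eqref{local} and the trace theorem,
\begin{equation}\label{trace}
W(t)^2\lesssim E(t)-E(t+2)\qquad\mbox{when }E(t)\le1 .
\end{equation}

\begin{Lemma}\label{lemrec}
There are $\eps_0,C_1>0$ and $\theta<1$ such that, if $E(t)\le\eps_0$, then $|W(t)|\le1/e$ and
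\begin{equation}\label{rec}
M(|W(t)|)\lesssim E(t),\qquad E(t+2)\le\theta E(t)+C_1M(|W(t)|).
\end{equation}
\end{Lemma}
{\em Proof.} Let $W=W(t)$ and $s=|W|$. By \eqref{trace}, $s\le1/e$ if $\eps_0$ is small. Assume that $s>0$, and set $\ell=\ell(s)$. If $|W(t+n)|\ge s/2$ for all $n\le\lceil\ell\rceil$, summing \eqref{trace} gives $E(t)\gtrsim\ell s^2$. Otherwise, \eqref{drift} and \eqref{scale} give the same bound. This proves the first inequality.

For the second one, we remove the velocity $W$ over the length $\ell$, and the rest of $w$ over a unit length. Let $\chi$ rise inside $I=(t,t+2)$. Let $\xi(x_1)$ decrease from $1$ to $0$ on $(t+2,t+2+\ell)$, with $|\xi'|+|\xi''|\lesssim1/\ell$. Fix an odd $F\in C_c^\infty(-1,1)$ with $F(y)=y$ for $|y|\le\frac12$. We choose
$$v=\chi'\psi\,e_2+W\,\na^\perp(\chi\,\xi F),\qquad\mbox{so that}\quad\chi w-v=\na^\perp\big(\chi\,(\psi-W\xi F)\big).$$
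As $F''=0$ for $|y|\le\frac12$, and $\xi=1$ on $I$,
$$|H|\lesssim\big(|w-We_1|+|\psi-Wy|\big)\,1_I(x_1)+s\,\big(\ell^{-1}+1_{\{|y|\ge1/2\}}\big)\,1_{(t,t+2+\ell)}(x_1).$$
Since $a\simeq1$ for $|y|\ge\frac12$, Lemma \ref{lemaxis} and \eqref{scale} yield
$$\int\phi_a(|H|)\lesssim E(t)-E(t+2)+\ell\,\Lambda(s/\ell)+\ell s^2\lesssim E(t)-E(t+2)+M(s).$$
The second term in \eqref{cost} obeys the same bound, by \eqref{local}. Lemma \ref{lemSV} applies. If $s=0$, we simply take $v=\chi'\psi e_2$. \qed

\subsection{Persistence of slow decay}

The point is that once the axis accounts for a fixed fraction of a small energy, it does so forever. Let $\kappa_0:=2C_1/(1-\theta)$.

\begin{Proposition}\label{propcone}
For each $\kappa\ge\kappa_0$, there is $\eps_\kappa\in(0,\eps_0]$ with the following property. Assume that, for some $t_0\ge0$,
\begin{equation}\label{cone}
0<E(t_0)\le\eps_\kappa,\qquad E(t_0)\le\kappa\,M(|W(t_0)|).
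\end{equation}
Then the estimates of Theorem \ref{thlower} hold for all large $t\in t_0+2\N$.
\end{Proposition}
{\em Proof.} Let $s(t)=|W(t)|$, and define $\eta\in(0,1)$ by $(1-\eta)^2=\frac{1+\theta}2$. Assume that $s=s(t)>0$ and $E(t)\le\kappa M(s)$ at some $t\ge t_0$. If $|W(t+n)-W(t)|\ge\eta s$ for an integer $n\le\ell(s)$, then \eqref{drift} and \eqref{scale} imply
$$\eta^2\big(\ell(s)/n\big)^{q-1}M(s)\lesssim\kappa M(s).$$
As $q>1$, there is therefore $c_\kappa\in(0,1]$ such that
\begin{equation}\label{slow}
s(t+n)>(1-\eta)\,s(t)\qquad\mbox{for all integers }0\le n<c_\kappa\,\ell(s(t)).
\end{equation}
By \eqref{trace}, $s(t)^2\lesssim\eps_\kappa$. We choose $\eps_\kappa$ so small that $n=2$ is allowed in \eqref{slow}. Then, by \eqref{rec},
$$E(t+2)\le(\theta\kappa+C_1)M(s)\le\kappa(1-\eta)^2M(s)\le\kappa M\big((1-\eta)s\big)\le\kappa M\big(s(t+2)\big).$$
By induction, \eqref{slow} holds at every $t\in t_0+2\N$.

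Let $\sigma_k=(1-\eta)^{2k}s(t_0)$, and let $\tau_k$ be the first $t\in t_0+2\N$ with $s(t)\le\sigma_k$. It exists because $s(t)\to0$. By \eqref{slow} with $n=2$, we have $(1-\eta)\sigma_k<s(\tau_k)\le\sigma_k$. By \eqref{slow} again, $\tau_{k+1}-\tau_k\ge c_\kappa\ell(\sigma_k)$. For $\tau_k\le t<\tau_{k+1}$, we thus have
$$s(t)>\sigma_{k+1},\qquad t\ge c_\kappa\sum_{j<k}\ell(\sigma_j).$$
For large $t$, this means $s(t)\gtrsim t^{-q/(2-q)}$ if $p<\frac32$, and $s(t)\ge\exp(-Ct^{2/3})$ if $p=\frac32$. Finally, $M(s(t))\lesssim E(t)$, and $M(t^{-q/(2-q)})=t^{-\gamma}$ when $p<\frac32$. This gives the lower bound on $E$. The upper bounds on $E$ and $W$ follow from Theorem \ref{thrate}. \qed

If \eqref{cone} with $\kappa=\kappa_0$ holds at no $t_0$, then \eqref{rec} gives $E(t+2)\le\frac{1+\theta}2E(t)$ for large $t$. So a symmetric solution converges either exponentially or exactly at the slow rate.

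\subsection{The flow through a weak contraction}

{\em Proof of Theorem \ref{thlower}.} We shall verify \eqref{cone} at $t_0=0$ in one of the outlets. The Poiseuille velocities on the axis differ by an amount of order $m$ between the two sides. We will see that the flow does not have enough energy to make this change inside the contraction. Constants are independent of $m$, except those denoted by $C_m$.

\medskip\noindent
{\em Step 1: a flux carrier.} Let $\ell=\ell(m)$ and $\Psi(y)=U_0\int_0^y(1-|y'|^{p'})\,dy'$. With $F$ as above, we set $V=\na^\perp\Theta$, where
$$\Theta=\Psi\Big(\frac y{h(x_1)}\Big)+\zeta(x_1)F(y),\qquad\zeta(x_1)=\frac{U_0}{h(x_1/\ell)}-\frac{U_0}{h(x_1)} .$$
This is a symmetric flux carrier, equal to the Poiseuille flows outside $\{-\ell<x_1<0\}$. On the axis, $V_1=U_0/h(x_1/\ell)$.

Let $A(x_1,y)$ be the symmetric gradient of the Poiseuille flow of unit flux in the straight channel of half-width $h(x_1)$. Then $|A|\simeq|y|^{1/(p-1)}$, and $A=DP$ in both outlets. We have
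$$\Theta=\frac{U_0\,y}{h(x_1/\ell)}-\frac{U_0}{p'+1}\,\frac{y|y|^{p'}}{h(x_1)^{p'+1}}+\zeta(x_1)\,(F(y)-y).$$
The second derivative in $y$ of the middle term produces $A$. Its other second derivatives are $O(m|y|^{p'})$. The last term is $O(m)$ in $C^2$, and vanishes for $|y|\le\frac12$. Therefore,
\begin{equation}\label{DVA}
|DV-A|\lesssim\Big(\frac m\ell+m|A|\Big)1_{\{-\ell<x_1<0\}},\qquad\int_{\Omega_m}\phi_{|A|}(|DV-A|)\lesssim\ell\,\Lambda(m/\ell)+\ell m^2\lesssim M(m).
\end{equation}

\noindent
{\em Step 2: the energy.} We run the construction of Theorem \ref{thWP} with this $V$, in the space of symmetric fields. The equation then also holds for antisymmetric test fields, since each term vanishes. We obtain symmetric approximations $u_N=V+z_N$, and a symmetric suitable solution $u$. From $Q(z_N)=0$ and \eqref{cells},
$$\int S(Du_N):Dz_N\le C_m\Rey .$$
The matrix $S(A)$ is off-diagonal, with entries $-G(x_1)y$, where $G$ is proportional to $h^{1-2p}$. Hence $G'=O(m)$ is supported in $J=\Omega_m\cap\{-1\le x_1\le0\}$. As $z_N$ has zero flux,
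$$\int S(A):Dz_N=\int\big(G\,z_{N,1}+G'y\,z_{N,2}\big)=\int_JG'y\,z_{N,2}.$$
Since $Du_N-A=Dz_N+(DV-A)$, we deduce that
$$\int\big(S(Du_N)-S(A)\big):(Du_N-A)\le\int\big(S(Du_N)-S(A)\big):(DV-A)+Cm\|z_N\|_{L^1(J)}+C_m\Rey .$$
Set $Y=\int\phi_{|A|}(|Du_N-A|)$. We extend $z_N$ by zero to $|y|<2$. Korn's inequality in $(-1,0)\times(-2,2)$ and \eqref{DVA} give $\|z_N\|_{L^1(J)}\lesssim Y^{1/2}+Y^{1/p}+m$. By \eqref{young}, \eqref{DVA} and Young's inequality,
$$Y\lesssim M(m)+m^2+m^{p'}+C_m\Rey .$$
Recall that $p'>2$. For $\Rey$ small in terms of $m$, Fatou's lemma yields
\begin{equation}\label{energy}
\int_{\Omega_m}\phi_{|A|}(|Du-A|)\lesssim M(m).
\end{equation}
In particular, $E(0)\lesssim M(m)$ in both outlets.

\medskip\noindent
{\em Step 3: the velocity on the axis.} Let $z=u-V$, extended by zero to $|y|<2$. By \eqref{DVA} and \eqref{energy}, $\int\phi_{|A|}(|Dz|)\lesssim M(m)$. Inequality \eqref{step} holds for any symmetric field, so we may apply it to $z$. By \eqref{scale} with $n=1$, $M(m)=o(\Lambda(m))$ as $m\to0$. Since $\Lambda(\lambda m)\ge\lambda^2\Lambda(m)$ for $\lambda\le1$, two consecutive averages \eqref{defW} of $z_1$ differ by $o(m)$. On the axis, $\pa_1V_1=O(m/\ell)=o(m)$. Hence
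$$\bar u(0)-\bar u(-3)=o(m),\qquad\mbox{where}\quad\bar u(t):=\int u_1(x_1,0)\,\rho(x_1-t)\,dx_1 .$$
In the right outlet, $|W(0)|=|\bar u(0)-U_0|$. In the left one, whose axial coordinate is $-1-x_1$, we have $|W(0)|=|\bar u(-3)-\frac{U_0}{1+m}|$. For small $m$, one of these two numbers is at least $U_0m/4$. In the corresponding outlet,
$$0<E(0)\le CM(m)\le\kappa\,M(|W(0)|),$$
with $\kappa\ge\kappa_0$ independent of $m$. For $m$ small, $E(0)\le\eps_\kappa$ as well. Proposition \ref{propcone} ends the proof. \qed

\subsection{Comment on entrance lengths}

The entrance length is usually defined as the distance at which the velocity on the axis comes within a tolerance $\tau$ of its limit. Let us use the averaged velocity \eqref{defW}. For $p>\frac32$, this length is $O(|\ln\tau|)$, as for a Newtonian fluid. In the contraction above, it is of order $|\ln\tau|^{3/2}$ for $p=\frac32$, and of order $\tau^{-\frac{3-2p}{2p-1}}$ for $p<\frac32$. In terms of the flow index $p-1$, the change occurs at the value $\frac12$.

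The exponents have a simple heuristic explanation. Displacing the axis at speed $W$ shears the fluid around it, at a cost $W^2$ per unit length. Stretching the axis costs $\Lambda(|W'|)$. For $p<\frac32$, one is led to the functional $\int(W^2+|W'|^{2p-1})$, whose minimizers decay like $t^{-\frac{2p-1}{3-2p}}$. It is a nonlinear analogue of the shear-lag model for a fibre in an elastic matrix \cite{Cox}.

Some cases are left aside. For $\frac{2d}{d+2}<p\le\frac{3d}{d+3}$ and $\Rey>0$, we prove convergence to the Poiseuille flow but no rate, because the energy does not give compactness of the cubic term in \eqref{LEI}. In three dimensions, we prove no rate for $p\le\frac32$. The threshold for exponential convergence should then depend on the section.

\section{Appendix: some functional tools}

\begin{Lemma}\label{lemphi}
Let $1<p<2$. The function $\phi_a(s)$ is convex and increasing in $s$, and nonincreasing in $a$. Moreover,
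$$\phi_a(s)\simeq\min(a^{p-2}s^2,s^p),\qquad\phi_a(\lambda s)\le\lambda^2\phi_a(s)\ \mbox{ for }\lambda\ge1,\qquad\phi_a(s+s')\le2\phi_a(s)+2\phi_a(s').$$
For all matrices $A,B,B'$ and all $\delta>0$,
\begin{equation}\label{young}
\begin{aligned}
\big(S(A+B)-S(A)\big):B&\ge c\,\phi_{|A|}(|B|),\\
|S(A+B)-S(A)|\,|B'|&\le\delta\,\phi_{|A|}(|B|)+C_\delta\,\phi_{|A|}(|B'|).
\end{aligned}
\end{equation}
\end{Lemma}
{\em Proof.} With $\tau=s/(a+s)$, one has $\phi_a''=(a+s)^{p-2}\big((p-2)(p-3)\tau^2+4(p-2)\tau+2\big)$. The polynomial decreases on $[0,1]$ to the value $p(p-1)>0$. The other properties of $\phi_a$ are immediate. The first line of \eqref{young} and the bound $|S(A+B)-S(A)|\lesssim\phi_{|A|}(|B|)/|B|$ are classical, see \cite{DE}. Finally, for $\delta\le1$, one has $s'\phi_a(s)/s\le\delta\phi_a(s)+\delta^{-1}\phi_a(s')$, as one checks separately for $s'\le\delta s$ and $s'>\delta s$. \qed

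\begin{Lemma}\label{lemKorn}
Let $Z$ be a bounded Lipschitz domain, and $a\ge0$ a bounded function. If $f\in W^{1,p}(Z)$ vanishes on a fixed nonempty open part of $\pa Z$, and $e=\int_Z\phi_a(|Df|)$, then $\|f\|^2_{W^{1,p}(Z)}\lesssim e+e^{2/p}$.
\end{Lemma}
{\em Proof.} As in \cite{GVWK}, we separate small and large values:
\begin{equation}\label{L2Lp}
\|Df\,1_{\{|Df|\le1\}}\|_{L^2}^2+\|Df\,1_{\{|Df|>1\}}\|^p_{L^p}\lesssim e .
\end{equation}
Hence $\|Df\|_{L^p}\lesssim e^{1/2}+e^{1/p}$, and Korn's inequality applies. \qed

\begin{Lemma}\label{lemsplit}
Let $p\ge\frac{2d}{d+2}$, and let $a\ge0$ be bounded. Let $w\in W^{1,p}((t-1,t+2)\times\omega)$ vanish on the lateral boundary, with $e=\int\phi_a(|Dw|)\le1$. Then, on $(t,t+1)\times\omega$,
$$\na w=F^{(2)}+F^{(p)},\qquad\|F^{(2)}\|^2_{L^2}+\|F^{(p)}\|^p_{L^p}\lesssim e .$$
\end{Lemma}
{\em Proof.} Let $\eta\in C_c^\infty(t-1,t+2)$ equal $1$ on $(t,t+1)$, and extend $g=\eta w$ by zero to $\R^d$. Since $\Delta g=2\,\dive Dg-\na\,{\rm tr}\,Dg$, we have $\na g={\cal K}(Dg)$, where ${\cal K}$ is a combination of products of Riesz transforms. It is bounded on $L^2$ and on $L^p$. By Lemma \ref{lemKorn}, $\|w\|^2_{L^2}\lesssim e$. Together with \eqref{L2Lp}, this gives a splitting of $Dg$ of the required form, to which we apply ${\cal K}$. \qed

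\noindent
{\bf Bogovskii operator and flux carrier.} On a bounded Lipschitz domain, there is a linear right inverse $\cB$ of the divergence, defined on functions with zero mean. It maps $L^s$ to $W^{1,s}_0$ and $W_0^{1,s}$ to $W_0^{2,s}$ continuously for all $1<s<\infty$, and it preserves $C_c^\infty$: see \cite{BS} and \cite[Section III.3]{Galdi}.

To build $V$, choose $g_j\in C_c^\infty(\omega_j)$ with integral $\Phi_j$. Let $b_j=\cB(U_j-g_j)$ on $\omega_j$, a transverse field of class $C^1(\overline{\omega_j})$. Let $\chi_1$ and $\chi_2$ rise from $0$ to $1$ inside $(0,1)$ and $(1,2)$ respectively. Set $V^0=\big(\chi_1g_j+\chi_2(U_j-g_j)\big)e_1-\chi_2'b_j$ in $O_j$, and $V^0=0$ elsewhere. Then $\dive V^0\in C_c^\infty(\Omega^1)$ has integral $\sum_j\Phi_j=0$, and $V=V^0-\cB(\dive V^0)$ is a flux carrier.

\medskip
The last lemma is the compactness argument of \cite{FMS,DMS}.

\begin{Lemma}\label{lemcompact}
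Let $B$ be a ball. Let $u_N$ be divergence-free and converge weakly to $u$ in $W^{1,p}(B)$. Let $F_N$ converge strongly in $L^s(B)$, for some $s\in(1,2]$. Assume that $\int S(Du_N):D\varphi=\int F_N:\na\varphi$ for all divergence-free $\varphi\in W_0^{1,s'}(B)$. Then a subsequence of $Du_N$ converges to $Du$ almost everywhere.
\end{Lemma}
{\em Proof.} Let $\eta\in C_c^\infty(B)$ be nonnegative, and let $f_N=\eta(u_N-u)$. This sequence goes weakly to zero in $W_0^{1,p}(B)$. By \cite[Theorem 2.5]{DMS}, there are $f_{N,j}\in W_0^{1,\infty}(B)$ with the following properties. For fixed $j$, $f_{N,j}\to0$ weakly-* in $W^{1,\infty}$. Moreover, with $Z_{N,j}=\{f_{N,j}\neq f_N\}$,
$$\limsup_N\big\|(1+|\na f_{N,j}|)\,1_{Z_{N,j}}\big\|_{L^p}\le C2^{-j/p}.$$
As $\dive f_N\to0$ in $L^p$, we have $\limsup_N\|\cB(\dive f_{N,j})\|_{W^{1,p}}\le C2^{-j/p}$. The test field $\varphi_{N,j}=f_{N,j}-\cB(\dive f_{N,j})$ goes weakly to zero in $W_0^{1,s'}$. Hence $\int(S(Du_N)-S(Du)):D\varphi_{N,j}\to0$. With $m_N=(S(Du_N)-S(Du)):(Du_N-Du)\ge0$, we deduce that
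$$\limsup_N\int_{B\setminus Z_{N,j}}\eta\,m_N\le C2^{-j/p}.$$
As $m_N$ is bounded in $L^1$, the Cauchy--Schwarz inequality gives $\limsup_N\int_B(\eta m_N)^{1/2}\le C2^{-j/(2p)}$ for all $j$. So $m_N\to0$ almost everywhere along a subsequence, and \eqref{young} concludes the proof. \qed

\end{document}
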